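\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\bo}{bo}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Multiple Debever null directions in arbitrary dimension\\ from a linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit frame-free expressions are given for all the multiple Debever null directions (multiple WANDs) of a Weyl tensor, and of any other tensor, in every dimension $n$. They come from the kernel of a single operator on bivectors, quadratic in the Bel--Robinson tensor. The same kernel decides, in polynomial time, whether the type is N, III, II, D or none of these. In types N, III and II the direction is rational in the Weyl components. In type D one real eigenvalue is needed, and radicals always suffice if and only if $n\le 9$. Deciding whether there is any Debever direction, multiple or not, is NP-hard.
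\end{abstract}

\section{Introduction}

Let $(V_n,g)$ be a spacetime of dimension $n\ge4$ and signature $\{-,+,\dots,+\}$, with Weyl tensor $W$. We work in the tangent space $V$ at a point, identified with its dual, and use the language of null alignment \cite{CMPP,MCPP,OPP}. Take a null frame $\{\ell,k,m_i\}$, with $g(\ell,k)=-1$. The \emph{boost weight} of a tensor product of frame vectors is the number of factors $k$ minus the number of factors $\ell$. Every tensor splits as $S=\sum_b S_b$, with $S_b$ of weight $b$. The largest $b$ with $S_b\ne0$ is the \emph{boost order} $\bo_\ell S$, and it depends only on the direction of $\ell$ (we put $\bo_\ell 0=-\infty$). The vector $\ell$ defines a \emph{Debever direction}, or Weyl aligned null direction (WAND), if $\bo_\ell W\le1$. This direction is \emph{multiple} if $\bo_\ell W\le0$.

A non-zero Weyl tensor with two or more multiple directions is of type D. If there is exactly one, the type is II, III or N according as the boost order is $0$, $-1$ or $-2$. As in four dimensions, we then call $W$ \emph{radiative} and $\ell$ its \emph{fundamental direction}. We apply the terms multiple, type D and radiative, with the same definitions, to any tensor $T\ne0$.

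For $n=4$ the multiple directions are known explicitly. S\'aez, Mengual and Ferrando \cite{SMF}, building on \cite{FMS}, write them in terms of an observer and the electric and magnetic parts of $W$, and give an IDEAL (intrinsic, deductive, explicit and algorithmic) test for the type; see also \cite{WCN}. Their method rests on the self-dual Weyl operator, whose Jordan form determines the type.

Neither self-duality nor this correspondence survives for $n>4$ \cite{CHOW}. The Bel--Debever criteria of Ortaggio \cite{Ortaggio} and their superenergy version by Senovilla \cite{Senovilla} test a \emph{given} null vector, so that finding one means solving a nonlinear system. Senovilla also obtains the direction explicitly in type N, and reduces type III and a subcase of types II and D to eigenvalue problems. For the general types II and D his procedure involves a search over the null cone. The discriminants of Coley and Hervik \cite{CH} are frame-free, but give only necessary conditions. Recently, Matejov and Khavkine \cite{MK} have pointed out that no test for type D is known that avoids the aligned frame, and that this obstructs the IDEAL characterization of higher-dimensional black holes.

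In Sec.~2 we solve the problem for every $n$ and every tensor, with no genericity assumption. From the symmetrized Bel--Robinson tensor $F$ we build an operator $K$ on bivectors and solve the \emph{linear} system $KX=0$. If $W$ is radiative, some solution $X$ does not annihilate $F$, and a contracted square of $X\cdot F$ is a tensor power of $\ell$ (Propositions \ref{p:rad} and \ref{p:expl}). If $W$ is of type D, all the multiple directions follow from the only negative eigenvalue of the electric part of the projector onto $\ker K$ (Proposition \ref{p:D}). These results give a decision algorithm for the type (Theorem \ref{t:alg}).

In Sec.~3 we work out an example and show that three features of the method cannot be removed: the sign condition in the type D test, the eigenvalue in the type D formula, and the restriction to multiple directions. In Sec.~4 we compare it with other approaches.

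\section{Algorithmic determination in arbitrary dimension}

We write $\langle S,S'\rangle$ for the total contraction of two tensors. On the space $\Lambda$ of real bivectors we use the product $(X,Y)=\frac12\langle X,Y\rangle$, and we call $X$ \emph{time-like} if $(X,X)<0$. We put $x\wedge y=x\otimes y-y\otimes x$. Operators on $\Lambda$ are identified with double two-forms by $(MY)_{\alpha\beta}=\frac12M_{\alpha\beta\gamma\delta}Y^{\gamma\delta}$. A bivector acts on vectors by $X(w)_\alpha=X_{\alpha\beta}w^\beta$, and on tensors as a derivation, $S\mapsto X\cdot S$. The boost $B=\ell\wedge k$ satisfies $(B,B)=-1$ and $B\cdot S_b=b\,S_b$.

Weights add under tensor products and are preserved by contractions. A tensor of rank $r$ has no weight below $-r$, and its part of weight $-r$ is a multiple of $\ell^{\otimes r}$. These rules also apply to linear maps between tensor spaces: a map of weight $b$ shifts weights by $b$.

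For an observer (a unit time-like vector) $u$, let $\theta_u$ be the reflection that reverses $u$ and fixes $u^\perp$, extended to tensors. Then $|S|_u^2=\langle\theta_uS,S\rangle$ is the sum of the squared components of $S$ in an orthonormal frame containing $u$. For $u=(\ell+k)/\sqrt2$ the reflection, denoted simply by $\theta$, sends $\ell$ to $-k$ and $k$ to $-\ell$, and fixes the $m_i$. A totally symmetric tensor of weight zero is a combination of symmetrized products with as many factors $\ell$ as $k$. Therefore
\begin{equation}\label{pos}
\theta S=S\quad\text{and}\quad\langle S,S\rangle>0\qquad\text{if $S\ne0$ is totally symmetric of weight zero.}
\end{equation}
This positivity fails for Weyl tensors of weight zero, and it is the reason for passing to a symmetric tensor.

\subsection{The superenergy form and its Gram operator}

Given $T\ne0$, let $F$ be a homogeneous polynomial on $V$, of even degree $d$, such that
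\begin{equation}\label{F}
F(u)=|T|_u^2\qquad\text{for every observer }u.
\end{equation}
We identify $F$ with a totally symmetric tensor of rank $d$. Up to normalization it is the symmetrized superenergy tensor \cite{SE}. If $T$ has rank $r$, one such $F$, with $d=2r$, is obtained by contracting $T\otimes T$ with $r$ copies of $2x\otimes x-g(x,x)g$. For the Weyl tensor the antisymmetries allow $d=4$:
\begin{equation}\label{FW}
F(x)=16\,W_{\alpha\lambda\beta\mu}W^{\alpha}{}_{\gamma}{}^{\beta}{}_{\delta}\,x^\lambda x^\mu x^\gamma x^\delta
-8\,g(x,x)\,W_{\alpha\beta\gamma\lambda}W^{\alpha\beta\gamma}{}_{\mu}\,x^\lambda x^\mu
+g(x,x)^2\langle W,W\rangle .
\end{equation}
This is eight times the quartic form of the generalized Bel--Robinson tensor of \cite{Senovilla}.

Fix a null frame and let $b_*=\bo_\ell T$. Evaluating (\ref{F}) on the observer $e^{-tB}u$ gives
\[
\sum_c e^{tc}F_c(u)=\Big|\sum_b e^{tb}T_b\Big|_u^2 .
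\]
Hence, for every observer $u$, we have $F_c(u)=0$ if $c>2b_*$, and $F_{2b_*}(u)=|T_{b_*}|_u^2>0$. Next, given $u$, rescale $\ell$ and choose $k$ so that $u=(\ell+k)/\sqrt2$. Since $F_c(a\ell+k)=a^{(d+c)/2}F_c(\ell+k)$, the polynomial $F(a\ell+k)$ has degree $d/2+b_*$ in $a$. We have thus the following form of the criteria of \cite{Senovilla}.

\begin{lemma}\label{l:F}
For every null vector $\ell$ and every time-like vector $u$,
\begin{equation}\label{deg}
\bo_\ell F=2\bo_\ell T,\qquad \deg_t F(u+t\ell)=\tfrac d2+\bo_\ell T .
\end{equation}
In particular, $F$ and $T$ have the same multiple directions.
\end{lemma}

Now define the linear map $DX=X\cdot F$ on $\Lambda$, and its \emph{Gram operator} $K=D^\dagger D$:
\begin{equation}\label{K}
(X,KY)=\langle X\cdot F,\,Y\cdot F\rangle,\qquad
(KY)_{\alpha\beta}=2d\,(Y\cdot F)^{\gamma_2\dots\gamma_d}{}_{[\alpha}F_{\beta]\gamma_2\dots\gamma_d}.
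\end{equation}
From its characteristic polynomial we form a second operator,
\begin{equation}\label{Q}
\det(t-K)=t^s q(t),\quad q(0)\ne0,\qquad Q\equiv\frac{q(K)}{q(0)} .
\end{equation}
Both are concomitants of $T$, self-adjoint for $(\,,)$. The image of $Q$ is the generalized kernel $\mathcal K=\ker K^s$. The operator $Q$ is invertible on $\mathcal K$, and it is the identity on $\ker K$. The Fitting decomposition $\Lambda=\mathcal K\oplus\im K^s$ is orthogonal, so $\mathcal K$ is non-degenerate. We always have
\[
\ker D\subseteq\ker K\subseteq\mathcal K=\im Q ,
\]
but the inclusions can be strict, because the products are indefinite.

Suppose that $\ell$ is a multiple direction, and complete it to a null frame. By Lemma \ref{l:F}, $D$, $K$ and $Q$ have boost order at most zero. Their parts of weight zero satisfy $D_0X=X\cdot F_0$, $K_0=D_0^\dagger D_0$ and $Q_0=q(K_0)/q(0)$. By (\ref{pos}), $\theta F_0=F_0$, and so
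\[
(\theta X,K_0Y)=\langle(\theta X)\cdot F_0,\,Y\cdot F_0\rangle=\langle\theta(X\cdot F_0),\,Y\cdot F_0\rangle .
\]
Both $(\theta\,\cdot\,,\cdot)$ and $\langle\theta\,\cdot\,,\cdot\rangle$ are Euclidean products. Therefore $K_0$ is diagonalizable and $\ker K_0=\ker D_0$. This kernel contains $B$.

With respect to the weight decomposition of $\Lambda$, $K$ is block triangular with diagonal part $K_0$. The two operators thus have the same characteristic polynomial, and $Q_0$ is the spectral projector onto $\ker K_0$. It follows that $D_0Q_0=0$, that is,
\begin{equation}\label{DQ}
\bo_\ell(DQ)\le-1 .
\end{equation}
Every bivector has boost order at most one. By (\ref{DQ}), $X\cdot F$ has boost order at most zero for every $X\in\mathcal K$, and consequently
\begin{equation}\label{gram0}
(X,KX')=\big\langle(X\cdot F)_0,\,(X'\cdot F)_0\big\rangle\qquad(X,X'\in\mathcal K).
\end{equation}
If $KX=0$, take $X'=X$. Then (\ref{pos}) forces $(X\cdot F)_0=0$.

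Finally, consider $X_*=QB\in\mathcal K$. It is $B$ plus a bivector of weight $-1$, so $(X_*,X_*)=-1$. By (\ref{DQ}), $X_*\cdot F$ has negative boost order. Then (\ref{gram0}) shows that $KX_*$ is orthogonal to $\mathcal K$. As $KX_*$ belongs to the non-degenerate space $\mathcal K$, it vanishes. We have proved the key fact.

\begin{lemma}\label{l:key}
Let $\ell$ be a multiple direction of $T$. Then:
(i) $\bo_\ell(DQ)\le-1$;
(ii) $\bo_\ell(X\cdot F)\le-1$ for every $X\in\ker K$;
(iii) $\ker K$ contains a time-like bivector.
\end{lemma}

We also need the normal form of a bivector $X$ that has an eigenvalue with non-zero real part. Every time-like $X$ has one, since $\tr X^2=-2(X,X)>0$. The spectrum of $X$ is symmetric about zero, and two generalized eigenspaces are orthogonal unless their eigenvalues add up to zero. The eigenvalues with positive real part therefore determine a real totally null subspace, which must be a line. The same holds for those with negative real part. Thus, in a suitable null frame,
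\begin{equation}\label{normal}
X=\rho B+J,\qquad\rho>0,
\end{equation}
where $k$ and $\ell$ belong to the simple eigenvalues $\rho$ and $-\rho$, and $J$ generates a rotation of the $m_i$. As $J$ preserves weights and has imaginary spectrum, $X$ is invertible on the tensors of each weight $b\ne0$. So $X\cdot F=0$ implies $F=F_0$, and then both $\ell$ and $k$ are multiple.

Conversely, if $\ell$ and $k$ are multiple, then $T=T_0$ and $F=F_0$ in a frame containing them. Hence $B$ annihilates $T$ and $F$, and $D=D_0$, $K=K_0$, $Q=Q_0$. We obtain:

\begin{lemma}\label{l:D}
$T$ is of type D if and only if $\ker D$ contains a time-like bivector. In that case $\ker K=\ker D$, and $Q$ is the orthogonal projector onto this space. The eigenvectors $\ell,k$ in (\ref{normal}) of any time-like $X\in\ker D$ are multiple directions.
\end{lemma}

\subsection{Fundamental direction of a radiative field}

Let $T$ be radiative. By Lemmas \ref{l:key}(iii) and \ref{l:D}, some $X\in\ker K$ has $N\equiv X\cdot F\ne0$. For any such $X$, Lemma \ref{l:key}(ii) says that the symmetric tensor $N$ has boost order $-j$, with $1\le j\le d$. To extract $\ell$ from $N$, consider the contracted squares
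\begin{equation}\label{P}
P^{(i)}_{\alpha_1\dots\alpha_i\beta_1\dots\beta_i}\equiv
N_{\alpha_1\dots\alpha_i\gamma_{i+1}\dots\gamma_d}\,N_{\beta_1\dots\beta_i}{}^{\gamma_{i+1}\dots\gamma_d},
\qquad i=1,\dots,d .
\end{equation}
Each $P^{(i)}$ has rank $2i$ and boost order at most $-2j$. So $P^{(i)}=0$ for $i<j$, and $P^{(j)}=\sigma\,\ell^{\otimes2j}$ for some $\sigma$.

Contracting $P^{(j)}$ with $k$ on all its indices gives $\sigma=\langle S,S\rangle$, where $S$ is the contraction of $N_{-j}$ with $j$ copies of $k$. This $S$ is symmetric and has weight zero. Now $N_{-j}$ is a non-zero combination of symmetrized products $\ell^{a+j}k^a m_{i_1}\cdots m_{i_p}$. The contraction sends each of them to a non-zero multiple of $\ell^ak^am_{i_1}\cdots m_{i_p}$. Hence $S\ne0$, and $\sigma>0$ by (\ref{pos}). We arrive at the following.

\begin{proposition}\label{p:rad}
Let $T$ be radiative, in any dimension. Then the linear system $KX=0$ has a solution with $N=X\cdot F\ne0$. For every such solution, the first non-vanishing tensor in (\ref{P}) is
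\[
P^{(j)}=\sigma\,\ell\otimes\dots\otimes\ell,\qquad\sigma>0,
\]
where $\ell$ is the fundamental direction. Equivalently, let $u$ be any time-like vector, $N^{(i)}$ the contraction of $N$ with $i$ copies of $u$, and $j\ge1$ the first index with $\langle N^{(j)},N^{(j)}\rangle\ne0$. Then
\begin{equation}\label{ell}
\ell_\alpha\propto N^{(j-1)}_{\alpha\gamma_{j+1}\dots\gamma_d}\,N^{(j)\,\gamma_{j+1}\dots\gamma_d}.
\end{equation}
\end{proposition}

For a Weyl tensor of type N or III, $F$ itself has negative boost order, and the argument applies to $N=F$. In type N it gives the known expression $\ell_\alpha\propto F_{\alpha\beta\gamma\delta}u^\beta u^\gamma u^\delta$ \cite{SMF,Senovilla}. In type III it gives $\ell_\alpha\propto F_{\alpha\beta\lambda\mu}F_{\gamma\delta}{}^{\lambda\mu}u^\beta u^\gamma u^\delta$.

Even the linear system can be replaced by explicit concomitants. Put $M\equiv KQ^2=(DQ)^\dagger(DQ)$. By Lemma \ref{l:key}(i), $M$ has boost order at most $-2$, the lowest weight of a double two-form. Thus
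\[
M=\sum_{i,i'}M_{ii'}\,(\ell\wedge m_i)\otimes(\ell\wedge m_{i'}),\qquad
M_{ii'}=\langle S_i,S_{i'}\rangle,\qquad S_i\equiv\big(DQ(k\wedge m_i)\big)_0 .
\]
By (\ref{pos}) the matrix $(M_{ii'})$ is positive semi-definite, so its trace is positive if $M\ne0$. Moreover, $M_{\alpha\gamma\beta}{}^\gamma=(\sum_iM_{ii})\,\ell_\alpha\ell_\beta$. If instead $M=0$, then $K$ vanishes on $\mathcal K$, because $Q$ is invertible there, and so $\im Q=\ker K$. Consequently:

\begin{proposition}\label{p:expl}
Let $T$ be radiative, and $M=KQ^2$.
\begin{itemize}
\item[(i)] If $M\ne0$, then $\ell_\alpha\propto M_{\alpha\gamma\beta}{}^\gamma u^\beta$ for any time-like vector $u$.
\item[(ii)] If $M=0$, there are bivectors $Y$ with $(QY)\cdot F\ne0$. For any of them, $\ell$ is given by (\ref{ell}) with $N=(QY)\cdot F$.
\end{itemize}
\end{proposition}

\subsection{Multiple directions of a type D field}

Let $T$ be of type D, and let $L\subseteq V$ be the span of its multiple directions. It is a Lorentzian subspace of dimension at least two. The exterior product of any two multiple directions annihilates $T$ and $F$, and these products span $\Lambda^2L$. So $\Lambda^2L\subseteq\ker D$. Every null direction of $L$ is an eigendirection of a boost in $\Lambda^2L$, and is therefore multiple. Hence the multiple directions are exactly the null directions of $L$. (That they form a sphere is known for the Weyl tensor; the observation is due to Wylleman, see \cite{HOW,OPP}.)

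If $X\in\ker D$, then $e^{tX}$ preserves $F$. It thus preserves the set of multiple directions, and also $L$ and $L^\perp$. It follows that
\begin{equation}\label{split}
\ker K=\ker D=\Lambda^2L\oplus\mathcal C,\qquad\mathcal C\subseteq\Lambda^2L^\perp ,
\end{equation}
where $(\,,)$ is positive definite on $\Lambda^2L^\perp$.

Take an observer $u$, and define the electric part of $Q$,
\begin{equation}\label{E}
\mathcal E_{\beta\delta}\equiv Q_{\alpha\beta\gamma\delta}\,u^\alpha u^\gamma,\qquad
\mathcal E(w,w)=\big(u\wedge w,\,Q(u\wedge w)\big).
\end{equation}
Split each vector as $w=w_L+w_\perp$ along $L\oplus L^\perp$, and put $g(u_L,u_L)=-\cosh^2\phi$. Since $Q$ is the orthogonal projector onto (\ref{split}),
\[
Q(u\wedge w)=u_L\wedge w_L+Z,\qquad Z\equiv Q(u_\perp\wedge w_\perp)\in\mathcal C,
\]
and then
\[
\mathcal E(w,w)=-\cosh^2\!\phi\;g(w_L,w_L)-g(u_L,w_L)^2+(Z,Z).
\]
So the endomorphism $\mathcal E$ preserves $L$ and $L^\perp$. It is positive semi-definite on $L^\perp$, it annihilates $u_L$, and it acts as $-\cosh^2\phi$ on $\Sigma\equiv L\cap u^\perp$. For a unit vector $e\in\Sigma$ we have $Q(u\wedge e)=u_L\wedge e$ and $(u_L\wedge e)(e)=u_L$. Each null direction of $L$ is spanned by $u_L+\cosh\phi\,e$ for exactly one such $e$.

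Conversely, let $T$ be any tensor with $DQ=0$. Then $\mathcal K\subseteq\ker D\subseteq\ker K$, so $Q$ is the orthogonal projector onto $\ker D$. Therefore $\mathcal E(w,w)=(X,X)$, with $X=Q(u\wedge w)\in\ker D$. If this is negative for some $w$, then $T$ is of type D by Lemma \ref{l:D}. We can state:

\begin{proposition}\label{p:D}
Let $u$ be any observer. A tensor $T$ is of type D, in any dimension, if and only if
\begin{equation}\label{test}
(QY)\cdot F=0\ \text{ for all bivectors }Y,\qquad\text{and}\qquad
\mathcal E\ \text{ is not positive semi-definite}.
\end{equation}
In that case $\mathcal E$ has exactly one negative eigenvalue, $-\cosh^2\phi$, possibly repeated. The multiple directions are
\begin{equation}\label{ellD}
\ell=v_0+\cosh\phi\;e,\qquad v_0\equiv\big[Q(u\wedge e)\big](e),
\end{equation}
where $e$ runs over the unit vectors of the corresponding eigenspace. Each direction occurs once, and $v_0$ does not depend on $e$.
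\end{proposition}

For a four-dimensional Weyl tensor the eigenspace is a line. Then (\ref{ellD}) gives the pair $\ell_\pm=v_0\pm v_1$ of \cite[Proposition 4]{SMF}, with the same $\phi$.

\subsection{An algorithm to decide the type}

The type need not be known in advance. The input is $g$ and $T\ne0$ in an arbitrary basis. For instance, $W$ may be given through its electric and magnetic parts relative to an observer \cite{HOW}.

\begin{enumerate}
\item Compute $F$, $K$ and a basis of $\ker K$.
\item Suppose that $X\cdot F=0$ for every $X$ in this basis. Let $\iota$ be the number of negative squares of $(\,,)$ on $\ker K$. If $\iota=0$, there is no multiple direction. If $\iota>0$, the type is D, and the multiple directions form a sphere of dimension $\iota-1$, given by (\ref{ellD}).
\item Otherwise take $X$ in the basis with $N=X\cdot F\ne0$, and a time-like vector $u$. If $\langle N^{(i)},N^{(i)}\rangle=0$ for $i=1,\dots,d$, there is no multiple direction. If not, let $\ell$ be the right-hand side of (\ref{ell}), and test
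\begin{equation}\label{check}
g(\ell,\ell)=0,\qquad\deg_tF(u+t\ell)\le d/2 .
\end{equation}
If the test fails, there is no multiple direction. If it holds, $\ell$ is the only one. For a Weyl tensor, the degrees $2$, $1$, $0$ correspond to the types II, III, N.
\end{enumerate}

In step 2 we have $\ker K=\ker D$. If $\iota=0$, Lemma \ref{l:key}(iii) excludes a multiple direction. If $\iota>0$, Lemma \ref{l:D} gives type D, and (\ref{split}) gives $\iota=\dim L-1$. In step 3, Lemma \ref{l:D} excludes type D. So if a multiple direction exists, it is unique, and Proposition \ref{p:rad} produces it. The candidate is non-zero, because $g(\ell,u)=\langle N^{(j)},N^{(j)}\rangle$. By Lemma \ref{l:F} it is a multiple direction exactly when (\ref{check}) holds.

Apart from (\ref{ellD}), the algorithm consists of a fixed number of tensor contractions and Gaussian eliminations. For the Weyl tensor, $F$ costs $O(n^6)$ operations. The maps $D$ and $K$ cost $O(n^5)$ on each of $O(n^2)$ bivectors, and each elimination costs $O(n^6)$. On rational data these operations also have polynomial bit complexity. In summary:

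\begin{theorem}\label{t:alg}
In every dimension, steps 1--3 decide whether a non-zero tensor is radiative, is of type D, or has no multiple direction, and they yield all its multiple directions. The decision, and the direction and boost order in the radiative case, require only arithmetic operations and sign tests. For the Weyl tensor, $O(n^7)$ operations suffice, and for rational components the type is decidable in polynomial time.
\end{theorem}

The same holds for the common multiple directions of a finite family of tensors, such as the Riemann tensor and its first few covariant derivatives. One adds their forms $F$, after multiplying them by powers of $-g(x,x)$ to equalize the degrees. Then (\ref{F}) holds with the sum of the squared norms, and the proofs are unchanged.

\section{Examples and limits of the method}

For symmetric tensors $f$ and $h$, let $f\wedge h$ be the algebraic curvature tensor with
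\[
(f\wedge h)(x,v,x,v)=f(x,x)h(v,v)+f(v,v)h(x,x)-2f(x,v)h(x,v).
\]
The Weyl part of a curvature tensor $R$ is $R-\mathcal S\wedge g$, where $\mathcal S$ is its Schouten tensor.

\subsection{A radiative example}

Let $W=W_0+W_{-2}$. Here $W_0$ is the Weyl part of $B\otimes B$, which has the algebraic form of the Schwarzschild--Tangherlini Weyl tensor. The wave term is $W_{-2}=\sum\omega_{ii'}(\ell\wedge m_i)\otimes(\ell\wedge m_{i'})$, with $\omega\ne0$ symmetric and trace-free. Only even weights occur in $K$, so $KB=K_0B=0$. We may then take $N=B\cdot F=-2F_{-2}-4F_{-4}$.

The last term of (\ref{FW}) has weight zero. By rotational invariance, the contribution of the middle term to $F_{-2}$ is proportional to $\tr\omega=0$. The first term contributes $32\sum\omega_{ii'}W_0(v_i,x,v_{i'},x)$, where $v_i=x_i\ell-g(\ell,x)m_i$ and $x_i=g(m_i,x)$. The Schouten part drops out, because $g(v_i,x)=0$ and both $g(v_i,v_{i'})$ and $\mathcal S(v_i,v_{i'})$ are proportional to $\delta_{ii'}$. Hence
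\[
F_{-2}(x)=32\,g(\ell,x)^2\sum\omega_{ii'}x_ix_{i'},\qquad
P^{(1)}=0,\qquad P^{(2)}=\big(\tfrac{32}{3}\big)^2\tr(\omega^2)\;\ell^{\otimes4}.
\]
Step 3 returns type II and the direction $\ell$, for every $n$.

\subsection{Two Weyl tensors with the same invariants}

Let $n=5$, and let $\{e_1,\dots,e_5\}$ be orthonormal. Define $W$ as the operator $e_a\wedge e_b\mapsto\kappa_{ab}\,e_a\wedge e_b$, with $\kappa_{ab}=\kappa_{ba}$ and
\[
\kappa_{12}=-7,\quad\kappa_{13}=\kappa_{23}=\kappa_{34}=1,\quad\kappa_{14}=\kappa_{24}=2,\quad
\kappa_{15}=\kappa_{25}=4,\quad\kappa_{35}=-3,\quad\kappa_{45}=-5 .
\]
It is a Weyl tensor, since $\sum_{b\ne a}\kappa_{ab}=0$. It is invariant under the five coordinate reflections, so the bivectors annihilating it are spanned by some of the $e_a\wedge e_b$. Such a bivector annihilates $W$ exactly when $\kappa_{ac}=\kappa_{bc}$ for all $c\ne a,b$. This happens only for $e_1\wedge e_2$.

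If $e_1$ is the time-like vector of the frame, $W$ is boost invariant, and so of type D. If $e_3$ is the time-like vector, there is no multiple direction. Indeed, reflecting one in $e_3$ would produce a second, and a boost would then annihilate $W$.

The substitution $e_1\to\mathrm ie_1$, $e_3\to\mathrm ie_3$ carries one pair $(g,W)$ into the other. The two pairs therefore have the same scalar polynomial invariants, and the same polynomial concomitants vanish for both. No test built only from such data can characterize type D. Some further condition, such as the sign condition in (\ref{test}), is unavoidable.

\subsection{Type D and solvability by radicals}

Suppose that the components of $g$ and $W$ in some basis lie in a field $\mathbb F\subseteq\mathbb R$. In the radiative case $X$ and $u$ can be chosen with components in $\mathbb F$, and so (\ref{ell}) has components in $\mathbb F$.

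In type D, choose a time-like $X\in\ker K$ with components in $\mathbb F$. Its characteristic polynomial is $p(t^2)$ or $t\,p(t^2)$, with $\deg p=\lfloor n/2\rfloor$. Its eigenvectors $\ell,k$ in (\ref{normal}) are multiple directions, and can be taken over $\mathbb F(\rho)$. By (\ref{split}), $L$ is spanned by $k$ and the vectors $Y(\ell)$, $Y\in\ker K$. So $L$ also has a basis over $\mathbb F(\rho)$. If $n\le9$, then $\deg p\le4$, and $\rho$ is expressible by radicals.

For $n\ge10$, take an orthonormal frame with $e_0$ time-like, and put
\[
A=e_0\wedge e_1+5\,e_1\wedge e_2+\sum_{a=2}^{8}e_a\wedge e_{a+1}.
\]
Let $W$ be the Weyl part of the curvature tensor $2A_{\alpha\beta}A_{\gamma\delta}+A_{\alpha\gamma}A_{\beta\delta}-A_{\alpha\delta}A_{\beta\gamma}$. Its components are rational. The matrix of $A$ is tridiagonal, and the leading principal minors of $t-A$ satisfy $\Delta_2=t^2-1$, $\Delta_3=t^3+24t$ and $\Delta_{a+1}=t\Delta_a+\Delta_{a-1}$ for $3\le a\le9$. This gives $\det(t-A)=t^{n-10}p(t^2)$, with
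\[
p(z)=z^5+31z^4+158z^3+245z^2+91z-1 .
\]
Modulo $2$, $p$ reduces to the irreducible polynomial $z^5+z^4+z^2+z+1$. Modulo $5$ it is $(z-1)(z+1)(z^3+z^2+4z+1)$, and the cubic has no root. So $p$ is irreducible and, by Dedekind's theorem, its Galois group contains a $5$-cycle and a $3$-cycle. The group is then $A_5$ or $S_5$, and no root of $p$ is expressible by radicals.

Since $p(0)<0$, $A$ has a real non-zero eigenvalue and takes the form (\ref{normal}), with $p(\rho^2)=0$. Here $J\ne0$, because $A$ has rank ten. Choose an orthonormal frame in which $e'_0,e'_1$ span the plane of $\ell,k$, and $e'_2,e'_3$ span a plane rotated non-trivially by $J$. In this frame
\[
W_{0123}=2A_{01}A_{23}\ne0 .
\]
Both $B$ and $e'_2\wedge e'_3$ annihilate $A$, and hence $W$. So $W$ is of type D and $e'_0,e'_1\in L$. By (\ref{split}), the rotation $e'_2\wedge e'_3$ commutes with the projector onto $L$, so its plane lies in $L$ or in $L^\perp$.

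Suppose that $\dim L\ge3$, and recall that $\Lambda^2L$ annihilates $W$. If the plane lies in $L$, then $W$ is invariant under the cyclic permutation of $e'_1,e'_2,e'_3$, and the cyclic identity gives $3W_{0123}=0$. If it lies in $L^\perp$, take a unit vector $v\in L$ orthogonal to $e'_0$ and $e'_1$. The rotation by $\pi$ in the plane of $e'_1,v$ preserves $W$ and reverses the sign of $W_{0123}$. Both cases are impossible.

Thus $\ell$ and $k$ are the only multiple directions. If either had components expressible by radicals, so would its eigenvalue $\mp\rho$. We have shown:

\begin{proposition}\label{p:gal}
Let $g$ and $W$ have components in a field $\mathbb F\subseteq\mathbb R$.
\begin{itemize}
\item[(i)] In types N, III and II, the fundamental direction is defined over $\mathbb F$, for every $n$.
\item[(ii)] In type D, two multiple directions and a basis of $L$ are defined over $\mathbb F(\rho)$, where $\rho^2$ has degree at most $n/2$ over $\mathbb F$. For $n\le9$ they are expressible by radicals.
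\item[(iii)] For every $n\ge10$ there is a type D Weyl tensor, with rational components in an orthonormal frame, none of whose multiple directions is expressible by radicals.
\end{itemize}
\end{proposition}

\subsection{Simple Debever directions}

Given positive integers $a_1,\dots,a_r$, it is NP-complete to decide whether $\sum\pm a_i=0$ for some choice of signs \cite{Karp}. We encode this problem in a Weyl tensor of dimension $2r+6$.

Let $V=V_1\oplus V_2$. The space $V_1$ is Lorentzian, with orthonormal coordinates $x_0,\dots,x_r,z_1,z_2$, where $x_0$ is the time. The space $V_2$ is Euclidean, with metric $g_2$ and orthonormal coordinates $y_0,\dots,y_{r+2}$. Consider the quadratic forms
\[
f_0=\Big(\sum_{i=1}^r a_ix_i\Big)^2,\qquad f_i=r\,x_i^2-x_0^2\quad(1\le i\le r),\qquad h_i=y_i^2\quad(0\le i\le r),
\]
and let $W$ be the Weyl part of $R=\sum_{i=0}^rf_i\wedge h_i+\frac12g_2\wedge g_2$.

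A null vector $\ell$ is a Debever direction when $W(\ell,v,\ell,v)=0$ for all $v\perp\ell$. As $W$ is trace-free, this is equivalent to the existence of a number $c$ with
\[
R(\ell,v,\ell,v)=c\,g(v,v)\qquad\text{for all }v\perp\ell .
\]
Taking a non-zero $v\perp\ell$ in the $(z_1,z_2)$ plane gives $c=0$. Taking one in the $(y_{r+1},y_{r+2})$ plane then gives $g_2(\ell,\ell)=0$, so $\ell\in V_1$. For $\ell\in V_1$ we have $R(\ell,v,\ell,v)=\sum_if_i(\ell,\ell)\,h_i(v,v)$.

Hence the Debever directions are exactly the null directions of $V_1$ on which all the $f_i$ vanish. They have $x_i=\pm x_0/\sqrt r$, $z_1=z_2=0$ and $\sum\pm a_i=0$. The components of $W$ are rational and computable in polynomial time. Therefore:

\begin{proposition}\label{p:np}
With the dimension as part of the input, it is NP-hard to decide whether a Weyl tensor with rational components has a Debever direction. Unless $\mathrm P=\mathrm{NP}$, the polynomial-time decision of Theorem \ref{t:alg} cannot be extended to separate type I from the general type G.
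\end{proposition}

\section{Comparison with other algorithms and discussion}

The idea of reaching $\ell$ through a quadratic concomitant proportional to a tensor power of $\ell$ is taken from \cite{SMF} and from the type N case of \cite{Senovilla}. In \cite{SMF}, the part of weight zero of a type II Weyl tensor is removed by a quadratic polynomial in the self-dual Weyl operator, whose eigenvalues are known in advance. In higher dimensions that part has many free parameters and no fixed spectrum. Here it is removed by the action of $\ker K$, and the positivity (\ref{pos}) guarantees that what remains still determines $\ell$. For $n=4$ the expressions in \cite{SMF} have lower degree and remain the more economical ones.

Several ingredients are known. The norms $|T|_u$, and the link between type D and boost invariance, belong to the invariant theory of alignment developed in \cite{Hervik,HOW} on the basis of \cite{RS}. The rationality in Proposition \ref{p:gal}(i) is what one expects from Kempf's theory of optimal destabilizing subgroups \cite{Kempf}, which however supplies no formula. The new step is Lemma \ref{l:key}, which turns the nonlinear alignment equations into a linear system.

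Proposition \ref{p:D} provides the frame-free type D test whose absence is noted in \cite{MK}. It consists of a tensor equation and an inequality, and Sec.~3.2 shows that polynomial equations in $g$ and $W$ alone cannot suffice. It is compatible with the theorem in \cite{MK} that no two-form can be built from the Kerr--NUT--(A)dS curvature, since $Q$ is a double two-form. The Cartan algorithm offers another use: in five dimensions the determination of the WANDs is a recognized difficulty \cite{MCF}, and Theorem \ref{t:alg} supplies the multiple ones before any frame is fixed.

The results are pointwise and assume exact arithmetic. On a spacetime, the integers $s$ and $j$ and the rank of $K$ may change from point to point, and the formulas must be applied on each region where they are constant. We have not implemented the algorithm, and its symbolic cost for a given metric will also depend on the simplification of the components.

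\end{document}
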